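\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mcc}{\mathcal C}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mcs}{\mathcal S}
\newcommand{\mcu}{\mathcal U}
\newcommand{\mcz}{\mathcal Z}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbs}{\mathbb S}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The normal operator of the light ray transform]{A short proof of the paired Lagrangian structure of the light ray normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

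\begin{abstract}
We give a short proof of Wang's theorem that, on a globally hyperbolic Lorentzian manifold of dimension $n+1\geq 3$ without conjugate points, the normal operator of the light ray transform has a paired Lagrangian Schwartz kernel. The kernel is the image under the exponential map of a weighted measure on the Minkowski light cone, and one change of variables puts this measure in model form. The argument is the same in all dimensions, allows smooth positive weights, and does not use geodesic completeness.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\mcm,g)$ be a globally hyperbolic Lorentzian manifold of dimension $n+1$, $n\geq 2$. By Bernal and S\'anchez \cite[Theorem 1.1]{BeSa}, we may take
\[
\mcm=\mbr\times\mcn,\qquad g=-\beta(t,x)\,dt^2+h(t,x,dx),
\]
with $\beta>0$, $h$ Riemannian, and $\{t=0\}$ a Cauchy hypersurface. Light rays are labelled by the unit sphere bundle $\mcc$ of $(\mcn,h|_{t=0})$: for $c=(x,e)\in\mcc$, let $\gamma_c:I_c\to\mcm$ be the maximal geodesic leaving $(0,x)$ with velocity $(\beta^{-1/2},e)$. Given a smooth weight $\kappa>0$ on $\mcz=\{(c,r):r\in I_c\}$, the light ray transform is
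\begin{equation}\label{eq-L}
Lf(c)=\int_{I_c}\kappa(c,r)f(\gamma_c(r))\,dr,\qquad f\in C_0^\infty(\mcm).
\end{equation}
A conformal change of $g$, or a change of parameter along the rays, only alters $\kappa$. We fix smooth positive densities on $\mcm$ and $\mcc$, and study the normal operator $N=L^tL$.

Two Lagrangians in $T^*(\mcm\times\mcm)\setminus0$ enter the statement. The first, $\La_0$, is the conormal bundle of the diagonal. The second is the flow-out of the light-like covectors,
\begin{equation}\label{eq-La1}
\La_1=\{(z,-\nu^\flat;\,\gamma_\nu(r),\dot\gamma_\nu(r)^\flat):\ \nu\in T_z\mcm\setminus0,\ g(\nu,\nu)=0\}.
\end{equation}
Here $\nu^\flat=g(\nu,\cdot)$, $\gamma_\nu(r)=\exp_z(r\nu)$, and $r$ runs over the domain of $\gamma_\nu$. Put $\Sigma=\La_0\cap\La_1$.

\begin{theorem}\label{thm-main}
Assume that no light-like geodesic of $(\mcm,g)$ has conjugate points. Then $\La_0$ and $\La_1$ intersect cleanly, and the Schwartz kernel of $N$ satisfies
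\[
K_N\in I^{-n/2,\,n/2-1}(\mcm\times\mcm;\La_0,\La_1).
\]
Its principal symbol on $\La_1\setminus\Sigma$ is nowhere zero. Its principal symbol on $\La_0\setminus\Sigma$ is positive at every space-like covector and zero at every time-like covector.
\end{theorem}

For $\kappa=1$, the Liouville measure on $\mcc$, and null-geodesically complete $g$, this is the main theorem of Wang \cite[Theorem 1.1]{Wa21}. There the symbol on $\La_0\setminus\Sigma$ is simply called non-vanishing. That has to be read as a statement about space-like covectors, since $N$ is smoothing at time-like ones, as \cite{Wa21} also records.

For $n=2$, the study of $N$ goes back to Guillemin \cite{Gui} and to Greenleaf and Uhlmann \cite{GrUh89,GrUh90}, who developed a composition calculus for canonical relations with a fold and a blow-down. The Minkowski space $\mbr^{3+1}$ was treated in \cite{Wa18}. Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU} computed $N$ on Minkowski space of any dimension, and recovered space-like singularities on general spacetimes without conjugate points. The only proof of the general theorem that we know is the one in \cite{Wa21}; its method is applied to weighted transforms on Minkowski space in \cite{Wa23}. It starts from Minkowski space, with symbol calculations depending on the parity of $n$. It then expresses $K_N$ by distance-like functions, first for static and then for general metrics, compares a projected exponential map with a Riemannian one, and treats the kernel near and away from the diagonal separately.

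We keep three ideas from this earlier work. The Fourier representation of the cone measure, with its evaluation by slicing the sphere, is from \cite[Section 2]{LOSU}. The use of normal coordinates, and the shift of the time frequency by $|\xi|$ through a Fourier integral operator, are from \cite[Sections 3 and 5]{Wa21}. The simplification comes from doing the flat calculation with an arbitrary weight, which may depend on the direction even at the vertex of the cone. On the tangent bundle the curved kernel is then \emph{exactly} a flat one, along the whole length of the rays, and the geometry reduces to the first variation formula. No distance function, comparison lemma or distinction between dimensions is needed. Light cones may also intersect themselves, as they do on a flat $\mbr\times\mathbb T^n$.

Section \ref{sec-pre} recalls the definition of paired Lagrangian distributions. Section \ref{sec-min} contains the flat calculation, and Section \ref{sec-ker} identifies the kernel. The two are combined in Section \ref{sec-proof}.

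\section{Preliminaries}\label{sec-pre}
We use the classes $I^{p,l}$ of Guillemin and Uhlmann \cite{GuUh}, in the form given in \cite[Section 5]{DUV}, for intersections of codimension one. Densities and half-densities are trivialized by smooth positive sections. This affects neither the classes nor the assertions about symbols.

On $\mbr^{n+1}_z\times\mbr_s\times\mbr^n_y$, with dual variables $(\zeta,\sigma,\xi)$, the model pair is
\[
\widetilde\La_0=N^*\{s=0,\ y=0\}\setminus0,\qquad \widetilde\La_1=N^*\{y=0\}\setminus0 .
\]
It becomes the model pair of \cite[Section 2]{Wa21} under the substitution $(s,y)=z-z'$. We need only the following parts of the definition and its basic properties.

\smallskip
(P1) The class $I^{p,l}(\widetilde\La_0,\widetilde\La_1)$ contains $\int e^{i(s\sigma+y\cdot\xi)}b(z,s,\sigma,\xi)\,d\sigma d\xi$ whenever $b$ is smooth, is supported in $|\sigma|\leq2|\xi|$, and satisfies
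\[
|\p_{z,s}^\alpha\p_\sigma^j\p_\xi^\mu b|\leq C_{\alpha j\mu}\langle\xi\rangle^{p+\frac12-|\mu|}\langle\sigma\rangle^{l-\frac12-j}.
\]
It also contains $I^p(\widetilde\La_1)$, that is, the integrals $\int e^{iy\cdot\xi}b_1(z,s,\xi)\,d\xi$ with $b_1\in S^{p+1/2}$.

\smallskip
(P2) For a general cleanly intersecting pair $(\La_0,\La_1)$, the class $I^{p,l}(\La_0,\La_1)$ contains the smooth functions and all locally finite sums of terms $Fu$. Here $u$ is a compactly supported element of the model class, and $F$ is a Fourier integral operator of order zero whose canonical transformation locally carries the model pair to $(\La_0,\La_1)$. The classes are invariant under diffeomorphisms. Their elements have wave front set in $\La_0\cup\La_1$. Away from $\La_0\cap\La_1$ they are microlocally in $I^{p+l}(\La_0)$ or $I^p(\La_1)$, which defines the two principal symbols.

\smallskip
We shall twice localize an amplitude that is not smooth in the frequency variables.

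\begin{lemma}\label{lm-wf}
Let $A(z,s,\sigma,\xi)$ be smooth in $(z,s)$ and supported in $Q\times W$, with $Q$ compact and $W$ a closed cone. Suppose that $\int\sup_{z,s}|\p_{z,s}^\alpha A|\,d\sigma$ is bounded in $\xi$ for each $\alpha$. Then the wave front set of $\int e^{i(s\sigma+y\cdot\xi)}A\,d\sigma d\xi$ lies in $\{\zeta=0,\ (\sigma,\xi)\in W\}$.
\end{lemma}
\begin{proof}
The Fourier transform at $(\zeta,\sigma',\xi)$ is $(2\pi)^n\int e^{-i(z\cdot\zeta+s(\sigma'-\sigma))}A\,dzdsd\sigma$. By integration by parts in $(z,s)$, it decreases rapidly with the distance from $(\zeta,\sigma',\xi)$ to $\{0\}\times W$.
\end{proof}

\section{Microlocal results for the weighted Minkowski cone}\label{sec-min}
Give $\mbr^{n+1}_{(s,y)}$ the metric $-ds^2+dy^2$, and regard $z\in\mbr^{n+1}$ as a parameter. For real $w\in C_0^\infty(\mbr^{n+1}\times\mbr\times\mbs^{n-1})$, consider the measure
\begin{equation}\label{eq-kw}
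k_w(z,s,y)=\int_{\mbs^{n-1}}w(z,s,\theta)\,\delta(y-s\theta)\,d\theta
=(2\pi)^{-n}\iint e^{i(y-s\theta)\cdot\xi}\,w(z,s,\theta)\,d\theta d\xi .
\end{equation}
With $\tau$ dual to $s$, the relevant Lagrangians are $\mcl_0=N^*\{s=0,\ y=0\}\setminus0$ and
\[
\mcl_1=\{(z,r\nu;0,\nu^\flat):\nu\neq0\text{ light-like},\ r\in\mbr\}
=\{\zeta=0,\ |\tau|=|\xi|\neq0,\ y=-s\xi/\tau\}.
\]

\begin{prop}\label{prop-flat}
The Lagrangians $\mcl_0,\mcl_1$ intersect cleanly, and the following hold.
\begin{enumerate}
\item $k_w\in I^{-n/2,\,n/2-1}(\mcl_0,\mcl_1)$.
\item At a point of $\mcl_1\setminus\mcl_0$ over $(z,s,s\theta)$, the principal symbol is a non-zero multiple of $w(z,s,\theta)$.
\item On $\mcl_0\setminus\mcl_1$, the principal symbol is $a(z,0,\tau,\xi)$, where
\begin{equation}\label{eq-a}
a(z,s,\tau,\xi)=2\pi\int_{\mbs^{n-1}}w(z,s,\theta)\,\delta(\tau+\theta\cdot\xi)\,d\theta .
\end{equation}
If $w(z,0,\cdot)>0$, it is positive for $|\tau|<|\xi|$. It is zero for $|\tau|>|\xi|$.
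\end{enumerate}
\end{prop}

\begin{proof}
Write $\omega=\xi/|\xi|$ and slice the sphere by the level sets of $\rho=1-\theta\cdot\omega\in[0,2]$:
\begin{equation}\label{eq-slice}
\theta=(1-\rho)\,\omega+\sqrt{\rho(2-\rho)}\,\vartheta,\qquad d\theta=\big(\rho(2-\rho)\big)^{\frac{n-3}2}d\rho\,d\vartheta,\qquad \vartheta\in\mbs^{n-1}\cap\omega^\perp .
\end{equation}
For $n=2$, $d\vartheta$ is the counting measure on two points.

(1) Choose real $\chi,\phi\in C^\infty(\mbr)$ with $\chi(q)+\chi(-q)=1$, $\chi(q)=0$ for $q\leq-\frac12$, $\phi(q)=0$ for $q\leq1$, and $\phi(q)=1$ for $q\geq2$. Let $k_+$ be the last integral in \eqref{eq-kw} with the factor $\chi(\theta\cdot\omega)\phi(|\xi|)$ inserted. Replacing $\xi$ by $-\xi$ shows that $k_w=k_++\overline{k_+}$ modulo $C^\infty$. Both $\mcl_j$ are invariant under change of sign of the covector, so it suffices to treat $k_+$.

Substitute $\sigma=|\xi|\rho$, so that $-\theta\cdot\xi=\sigma-|\xi|$. By \eqref{eq-slice},
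\begin{equation}\label{eq-key}
\begin{gathered}
k_+=e^{-is|D_y|}u,\qquad u=\int e^{i(s\sigma+y\cdot\xi)}\,b\,d\sigma d\xi,\\
b=\phi(|\xi|)\,|\xi|^{-\frac{n-1}2}\,\sigma_+^{\frac{n-3}2}\,B\big(z,s,\omega,\sqrt{\sigma/|\xi|}\big),
\end{gathered}
\end{equation}
where $b=0$ for $\sigma<0$ and
\[
B(z,s,\omega,q)=(2\pi)^{-n}\chi(1-q^2)(2-q^2)^{\frac{n-3}2}\int_{\mbs^{n-1}\cap\omega^\perp}w\big(z,s,(1-q^2)\omega+q\sqrt{2-q^2}\,\vartheta\big)\,d\vartheta .
\]
The factor $\chi$ confines $q^2$ to $[0,\frac32]$, so $B$ is smooth and compactly supported. Each of the operators $\p_z$, $\p_s$, $\sigma\p_\sigma$, $|\xi|\p_{\xi_i}$ turns $B(z,s,\omega,\sqrt{\sigma/|\xi|})$ into a function of the same form. Hence
\begin{equation}\label{eq-est}
|\p_{z,s}^\alpha\p_\sigma^j\p_\xi^\mu b|\leq C_{\alpha j\mu}\langle\xi\rangle^{-\frac{n-1}2-|\mu|}\,\sigma^{\frac{n-3}2-j},\qquad\sigma>0 .
\end{equation}
Thus $\phi(\sigma)b$ satisfies the estimates in (P1) with $p=-n/2$ and $l=n/2-1$. The rest of $b$ contributes $\int e^{iy\cdot\xi}b_1\,d\xi$, with
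\[
b_1(z,s,\xi)=\int_0^2e^{is\sigma}(1-\phi(\sigma))\,b\,d\sigma .
\]
Since $\frac{n-3}2>-1$, \eqref{eq-est} gives $b_1\in S^{p+1/2}$. By (P1), $u\in I^{p,l}(\widetilde\La_0,\widetilde\La_1)$.

It remains to apply $e^{-is|D_y|}$. Its phase $z\cdot\zeta+s\sigma+y\cdot\xi-s|\xi|$ generates the canonical transformation
\[
\Psi(z,s,y;\zeta,\sigma,\xi)=(z,s,y+s\omega;\ \zeta,\sigma-|\xi|,\xi).
\]
On the open cone $V=\{|\zeta|+|\sigma|<2|\xi|\}$ we have $\Psi(\widetilde\La_j\cap V)=\mcl_j\cap\Psi(V)$ for $j=0,1$. This proves the clean intersection at $\tau=-|\xi|$, and by symmetry at $\tau=|\xi|$.

Now $u$ has compact support in $(z,s)$, and is a Schwartz function on $|y|\geq1$ by \eqref{eq-est} and integration by parts in $\xi$. By Lemma \ref{lm-wf}, $\WF(u)\subset\{\zeta=0,\ |\sigma|\leq\frac32|\xi|\}$. So $u=\psi(D)u_0$ modulo Schwartz functions, where $u_0$ is $u$ cut off to a ball in $y$, and $\psi$ is a symbol of order zero, supported in $V$ and equal to $1$ at large frequencies in a conic neighborhood of that set. The operator $e^{-is|D_y|}\psi(D)$ is a Fourier integral operator of order zero associated with $\Psi|_V$, and $k_+=e^{-is|D_y|}\psi(D)u_0$ modulo $C^\infty$. By (P2), this proves (1).

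(2) For $s\neq0$, $k_w$ is $|s|^{1-n}w(z,s,y/s)$ times the delta function $\delta(|y|-|s|)$ of a smooth hypersurface, whose conormal bundle is $\mcl_1\setminus\mcl_0$. That delta function is a conormal distribution of order $\frac12-\frac{2n+2}4=-\frac n2$ with nowhere vanishing symbol.

(3) By \eqref{eq-kw}, $k_w=(2\pi)^{-n-1}\int e^{i(s\tau+y\cdot\xi)}a\,d\tau d\xi$. The amplitude $a$ vanishes for $|\tau|>|\xi|$. For $|\tau|<|\xi|$, \eqref{eq-slice} gives
\[
a=\frac{2\pi}{|\xi|}\Big(1-\frac{\tau^2}{|\xi|^2}\Big)^{\frac{n-3}2}\int_{\mbs^{n-1}\cap\omega^\perp}w(z,s,\theta)\,d\vartheta ,
\]
where $\theta$ is taken at $\rho=1+\tau/|\xi|$. So $a$ is smooth and homogeneous of degree $-1=p+l$ off the cone $|\tau|=|\xi|$. By Lemma \ref{lm-wf}, we may cut $a$ off to a conic neighborhood of a covector outside this cone without changing $k_w$ microlocally there. The result is a distribution conormal to $\{s=0,\ y=0\}$, with principal symbol $a|_{s=0}$ near that covector.
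\end{proof}

\section{The Schwartz kernel}\label{sec-ker}
Let $\mcd\subset T\mcm$ be the open domain of the exponential map, and set
\[
E(z,v)=(z,\exp_zv),\qquad \mck=\{(z,v)\in\mcd:g(v,v)=0\}.
\]
Over a small coordinate patch $\mcu\subset\mcm$, choose an orthonormal frame with first vector $\beta^{-1/2}\p_t$. It gives \emph{frame coordinates} $(z,s,y)$ on $T\mcu$, in which $v=(s,y)$ and $g(v,v)=-s^2+|y|^2$. We use \eqref{eq-kw} also for weights without compact support.

\begin{prop}\label{prop-ker}
The map $E|_\mck$ is proper, and $K_N=E_*k$ for a measure $k$ on $\mcd$ supported in $\mck$. In frame coordinates $k=k_w$, with $w$ smooth and positive on $\{(z,s,\theta):(z,s,s\theta)\in\mcd\}$.
\end{prop}

\begin{proof}
Let $\mcs$ be the sphere bundle of future light-like directions over $\mcm$. Every maximal light-like geodesic crosses the Cauchy hypersurface $\{t=0\}$ exactly once, and transversally. So the map $\mcz\to\mcs$ sending $(c,r)$ to the direction of $\dot\gamma_c(r)$ is a smooth bijection, and its inverse is smooth by the implicit function theorem. In particular, $(c,r)\mapsto\gamma_c(r)$ is proper, $Lf$ has compact support, and
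\[
\langle Nf_2,f_1\rangle=\int_\mcc Lf_1\,Lf_2\,dc=\int f_1(\gamma_c(r))\,f_2(\gamma_c(r'))\,dm,\qquad dm=\kappa(c,r)\kappa(c,r')\,dc\,dr\,dr'.
\]
Thus $K_N$ is the push-forward of $m$ under the proper map $(c,r,r')\mapsto(\gamma_c(r),\gamma_c(r'))$. This map equals $E\circ T$, where
\[
T(c,r,r')=\big(\gamma_c(r),\,(r'-r)\dot\gamma_c(r)\big).
\]
Since $T$ is continuous with image $\mck$, the map $E|_\mck$ is proper. Put $k=T_*m$.

In frame coordinates, write $z=\gamma_c(r)$ and $\dot\gamma_c(r)=\lambda\,(1,\theta)$. As $(z,\theta)$ are coordinates on $\mcs\cong\mcz$, we have $dc\,dr=J\,dz\,d\theta$, and $\lambda,J$ are smooth positive functions of $(z,\theta)$. With $s=\lambda(r'-r)$ we get $T=(z,s,s\theta)$ and $dm=w\,dz\,ds\,d\theta$, where $w=\lambda^{-1}J\,\kappa(c,r)\kappa(c,r')$. Hence $k=k_w$.
\end{proof}

\begin{lemma}\label{lm-geo}
Under the hypothesis of Theorem \ref{thm-main}, $E$ is a local diffeomorphism near $\mck$. Its cotangent lift carries $\mcl_0$ to $\La_0$, and acts on the part of $\mcl_1$ over $\mcd$ by
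\begin{equation}\label{eq-lift}
(z,r\nu;\,0,\nu^\flat)\longmapsto(z,-\nu^\flat;\,\gamma_\nu(r),\dot\gamma_\nu(r)^\flat).
\end{equation}
This map is injective, $\La_1$ is a closed embedded submanifold, and $\La_1$ meets $\La_0$ cleanly, exactly where $r=0$.
\end{lemma}

\begin{proof}
The differential of $\exp_z$ is invertible at $v$ unless $\exp_zv$ is conjugate to $z$ along $\gamma_v$ \cite[Chapter 10]{One}. This gives the first claim. Since $E$ maps the zero section to the diagonal, its lift maps $\mcl_0$ to $\La_0$, by $(z,0;0,\eta)\mapsto(z,-\eta;z,\eta)$.

The energy of the geodesic $\gamma_v|_{[0,1]}$ is $\frac12g(v,v)$, whose differential in frame coordinates is $(0,v^\flat)$. The first variation formula therefore reads
\[
(0,v^\flat)=E^*\big(-v^\flat,\dot\gamma_v(1)^\flat\big).
\]
Put $v=r\nu$ and divide by $r$. This proves \eqref{eq-lift} for $r\neq0$, and by continuity for $r=0$.

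A point of $\La_1$ determines $(z,\nu)$. It also determines $r$, smoothly, through the time $t(\gamma_\nu(r))$, because $dt$ does not vanish on light-like vectors. So \eqref{eq-lift} is an embedding, and its value lies over the diagonal only if $r=0$. Its image is closed because $E|_\mck$ is proper. The intersection is clean because that of $\mcl_0$ and $\mcl_1$ is.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
The clean intersection is part of Lemma \ref{lm-geo}. Let $\varphi\in C_0^\infty(\mcm\times\mcm)$ be real. The set $\mck\cap E^{-1}(\supp\varphi)$ is compact by Proposition \ref{prop-ker}. Cover it by finitely many open sets $O_j\subset\mcd$, each carrying frame coordinates and mapped diffeomorphically by $E$. A partition of unity gives real $\varphi_j\in C_0^\infty(O_j)$ with $\sum\varphi_j=\varphi\circ E$ on $\mck$. Then
\begin{equation}\label{eq-sum}
\varphi K_N=\sum_j(E|_{O_j})_*\,k_{w_j},\qquad w_j(z,s,\theta)=\varphi_j(z,s,s\theta)\,w(z,s,\theta).
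\end{equation}
Each $w_j$ is smooth and compactly supported. By Proposition \ref{prop-flat}(1), Lemma \ref{lm-geo} and invariance under diffeomorphisms, every term belongs to $I^{-n/2,\,n/2-1}(\La_0,\La_1)$. Since $\varphi$ is arbitrary, so does $K_N$.

Finally, fix a point of $(\La_0\cup\La_1)\setminus\Sigma$. By Lemma \ref{lm-geo}, it is the image of exactly one point of $\mcl_0\cup\mcl_1$, lying over some $(z,v)\in\mck$. Choose the cut-offs so that near $(z,v)$ we have $\varphi\circ E=\varphi_1=1$ and all other $\varphi_j$ vanish. Then only the first term of \eqref{eq-sum} can be singular at the given point, and its weight $w_1=w$ is positive wherever $(s,s\theta)=v$ over $z$. The assertions about the principal symbols now follow from parts (2) and (3) of Proposition \ref{prop-flat}. \qed

\end{document}
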